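# ROBUST AND EFFICIENT INFERENCE FOR PROPORTIONAL HAZARDS FRAILTY REGRESSION WITHOUT INDEPENDENT CLUSTERS

Claude

*Autonomous unpublished manuscript*

We study the Cox model with an unspecified baseline hazard and log-normal frailties that are correlated across the whole sample, as in spatial, pedigree and crossed designs. The likelihood is then a single $n$-dimensional integral. The fitted covariance matrix is required to have nonnegative entries and bounded row sums, but no cluster structure, stationarity or geometry is assumed. We prove that the nonparametric maximum likelihood estimator is uniformly $\sqrt n$-consistent and asymptotically Gaussian about the Kullback–Leibler projection. The hazard model, the frailty distribution and the dependence structure may all be misspecified, and identifiability has to be assumed only for the Euclidean parameter. When the model is correct, we verify identifiability from explicit conditions, show that the estimator is semiparametric efficient and obtain chi-squared limits for profile likelihood ratios. Under misspecification we construct valid tests for a randomized treatment and for ratios of regression coefficients. The proofs rest on a dimension-free stability theorem for the conditional law of the frailties.

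**1. Introduction.** Subjects in a survival study often share unmeasured risk factors. Neighbors share an environment, relatives share genes, and patients may be classified both by surgeon and by ward. Because these relations overlap, the sample cannot be cut into independent groups. A common model for such data gives subject $i$ the conditional hazard

$$\lambda_i(t\mid b)=a(t)\exp\{b_i+\beta'Z_i(t)\},\qquad b=(b_1,\dots,b_n)\sim N(0,\Sigma_\gamma),\tag{1.1}$$

where $Z_i$ is a covariate process, $a$ is unspecified and $\Sigma_\gamma$ is an $n\times n$ covariance matrix known up to $\gamma$. Versions of (1.1) are fitted by Ripatti and Palmgren (2000), Li and Ryan (2002), Pankratz, de Andrade and Therneau (2005) and Oodally et al. (2020).

The asymptotic theory of the nonparametric maximum likelihood estimator (NPMLE) in frailty models relies on independent replication. Murphy (1994, 1995) and Parner (1998) treated clustered gamma frailties, and Zeng and Lin (2007) treated general random effects in independent clusters. Kosorok, Lee and Fine (2004), hereafter KLF, allowed the model to be misspecified, for independent subjects, and raised the extension to correlated failure times as a problem for further work. In each case the log-likelihood is a sum of independent terms.

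Less is available without clusters. Li and Ryan (2002) proved identifiability of a spatial frailty model. Li and Lin (2006) developed estimating equations for a different, marginal spatial model. For parametric mixed models, Jiang (2013) and Ekvall and Jones (2020) obtained consistency from subsets of the data, and Jiang (2025) obtained limit laws in crossed designs where each random effect is observed increasingly often. In (1.1) the information about each frailty typically stays bounded, so a Laplace approximation does not become exact. We know of no limit law for the NPMLE in this setting, even under a correct model.

This paper carries out the program of KLF for model (1.1). Sections 2 and 3 give the assumptions and the estimator. Section 4 establishes consistency and weak convergence under misspecification. Section 5 shows that, when the model is correct, the NPMLE is efficient and likelihood ratio inference takes its usual form. Section 6 identifies hypotheses that can still be tested when it is not. The proofs are in Section 7.

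The main difficulty is that the score is a conditional expectation given the entire sample. We show that its response to changes in the data is uniformly integrable across subjects and changes little when a small fraction of the data is replaced (Lemma 2). This yields a law of large numbers for the information and a central limit theorem for the score (Lemma 5). The argument combines the inequality of Brascamp and Lieb (1976), the covariance representation of Helffer and Sjöstrand (1994) and the normal approximation method of Chatterjee (2008, 2009). A truncation whose level grows with diffusion time handles the unbounded curvature of the survival likelihood.

The results do not cover fitted models with growing clusters, infill asymptotics or dense genomic covariance matrices. They concern the exact likelihood, and not its penalized approximations.

**2. The data setup and frailty models.**

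2.1. *Data assumptions.* We observe $X_i=(V_i,\delta_i,Z_i)$, $i\le n$, where $V_i\in(0,\tau]$ is the follow-up time, $\delta_i$ is the failure indicator and $Z_i$ is a left-continuous $\mathbb R^d$-valued process, possibly nonrandom. Put $Y_i(t)=\mathbf 1\{V_i\ge t\}$, $\bar N(t)=n^{-1}\sum_i\delta_i\mathbf 1\{V_i\le t\}$ and $\mu=\mathrm E\bar N$. The data form a triangular array. Throughout, $K$ is a constant not depending on $n$, and conditions are required for all large $n$. We write $\|g\|_v$ for the supremum norm plus the total variation of $g$, and $\|x\|_n^2=n^{-1}\sum_i|x_i|^2$.

(A1) $\|Z_i\|_v\le K$, $n^{-1}\sum_i\mathrm P(V_i=\tau)\ge1/K$, and $\mu$ has a Lebesgue density bounded by $K$.

(A2) There is a centered Gaussian vector $\zeta=(\zeta_1,\dots,\zeta_n)$, with blocks of fixed dimension and covariance matrix $\Xi\le KI$, given which the $X_i$ are independent with densities $p_i(\cdot\mid\zeta_i)$. The maps $z\mapsto p_i(\cdot\mid z)^{1/2}$ are twice differentiable in $L_2$, with both derivatives bounded by $K$.

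REMARK 1. Condition (A2) does not refer to (1.1). The true hazards need not be proportional, the true frailties need not be log-normal, censoring may depend on $\zeta$, and $\Xi$ may be unrelated to $\Sigma_\gamma$. Taking $\zeta=0$ allows arbitrary independent observations. Hence data that are independent given *any* latent variables satisfy (A2) conditionally on those variables, however strongly dependent the latter are. The target parameter is then also defined conditionally.

2.2. *Frailty model assumptions.* Let $\theta=(\beta,\gamma)$ range over a product $\Theta$ of compact convex subsets of $\mathbb R^d$ and $\mathbb R^q$. The case $q=0$ corresponds to a fixed working covariance.

(B) $\Sigma_\gamma$ is positive semidefinite, has nonnegative entries and is three times continuously differentiable in $\gamma$. The absolute row sums of $\Sigma_\gamma$ and of these derivatives are at most $K$.

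2.3. *Examples.* Condition (B) holds in the following models.

1. *Variance components.* Here $\Sigma_\gamma=\sum_k\gamma_kG_k$ with $\gamma_k\ge0$. Each $G_k$ may be the identity, the matrix indicating a shared level of a factor whose levels have bounded size, or a kinship matrix in which each subject has boundedly many relatives. Factors may be crossed, and marriages may connect the whole sample.
2. *Spatial frailties.* Here $\Sigma_{\gamma,ij}=\gamma_1\exp(-|s_i-s_j|/\gamma_2)$, the sites $s_i$ in a Euclidean space are separated by a fixed distance, and $\gamma$ ranges over a compact subset of $(0,\infty)^2$.

**3. Nonparametric maximum likelihood estimation.**

3.1. *The estimator and its target.* Let $\psi=(\theta,A)$, where $A$ is a cumulative hazard, and set $\|\psi-\tilde\psi\|=|\theta-\tilde\theta|+\|A-\tilde A\|_\infty$. Define $H_i=\int Y_ie^{\beta'Z_i}\,dA$ and

$$\Phi(\delta,H,\gamma)=\log\int\exp\Big\{\sum_i(\delta_ib_i-H_ie^{b_i})\Big\}\,N(0,\Sigma_\gamma)(db).$$

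Time integrals are over $[0,\tau]$. Normalizing the integrand gives the fitted conditional law $\pi$ of $b$. We write $\langle\cdot\rangle$ for expectation under $\pi$ and put $m_i=\langle e^{b_i}\rangle=-\partial\Phi/\partial H_i$.

Let $R_n(\psi)=n^{-1}\{\sum_i\delta_i\beta'Z_i(V_i)+\Phi\}$. Up to additive constants, the normalized nonparametric log-likelihood and its population version are

$$L_n(\psi)=\int\log\frac{dA}{d\bar N}\,d\bar N+R_n(\psi),\qquad \bar L_n(\psi)=\int\log\frac{dA}{d\mu}\,d\mu+\mathrm ER_n(\psi),$$

for $A\ll\bar N$ and $A\ll\mu$, respectively. Their suprema over $A$ are denoted $pL_n(\theta)$ and $p\bar L_n(\theta)$. Let

$$J_n(t;\psi)=n^{-1}\sum_iY_i(t)e^{\beta'Z_i(t)}m_i,\qquad \bar J_n=\mathrm EJ_n .$$

PROPOSITION 1. *Assume* (A1), (A2) *and* (B). *For every $\theta$, $\bar L_n(\theta,\cdot)$ has a unique maximizer $A_\theta$. With probability tending to one, $L_n(\theta,\cdot)$ has a unique maximizer $\hat A_\theta$ for every $\theta$. They satisfy*

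$$d\hat A_\theta=\frac{d\bar N}{J_n(\cdot;\theta,\hat A_\theta)},\qquad dA_\theta=\frac{d\mu}{\bar J_n(\cdot;\theta,A_\theta)}.\tag{3.1}$$

*For some constant $M$, both densities in* (3.1) *belong to $\mathcal G=\{g:g\ge1/M,\ \|g\|_v\le M\}$.*

The NPMLE is $\hat\psi_n=(\hat\theta_n,\hat A_n)$, where $\hat\theta_n$ is any maximizer of the continuous function $pL_n$ and $\hat A_n=\hat A_{\hat\theta_n}$.

3.2. *Score and information operators.* Let $\mathcal B$ consist of all $h=(h_\theta,h_A)$, with $h_\theta=(h_\beta,h_\gamma)\in\mathbb R^{d+q}$, such that $\|h\|_v=|h_\theta|+\|h_A\|_v<\infty$. A parameter, or a difference of parameters, acts on $\mathcal B$ by $\psi(h)=\theta'h_\theta+\int h_A\,dA$. Consider the path

$$\psi^{sh}=\Big(\theta+sh_\theta,\ \int_0^\cdot e^{sh_A}\,dA\Big).$$

Put $\kappa_i^h=h_\beta'Z_i+h_A$. The velocity $\xi^h$ of $(H,\gamma)$ along this path has coordinates $\xi_i^h=\int Y_i\kappa_i^he^{\beta'Z_i}dA$ and $\xi_0^h=h_\gamma$. With $\nabla\Phi$ and $\nabla^2\Phi$ denoting derivatives in $(H,\gamma)$, the score and observed information are

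$$S_n(\psi)h=n^{-1}\Big\{\sum_i\delta_i\kappa_i^h(V_i)+\nabla\Phi[\xi^h]\Big\},$$

$$\mathcal I_n(\psi)(h,k)=n^{-1}\Big\{\sum_im_i\int Y_i\kappa_i^h\kappa_i^ke^{\beta'Z_i}dA-\nabla^2\Phi[\xi^h,\xi^k]\Big\}.$$

The information operator $\sigma_n(\psi)$ is defined by $k_\theta'(\sigma_n(\psi)h)_\theta=\mathcal I_n(\psi)(h,(k_\theta,0))$ and

$$(\sigma_n(\psi)h)_A(t)=n^{-1}\Big\{\sum_i\eta_i^tm_i\kappa_i^h(t)-\nabla^2\Phi[\xi^h,\eta^t]\Big\},$$

where $\eta_i^t=Y_i(t)e^{\beta'Z_i(t)}$ and $\eta_0^t=0$. By the chain rule, the derivative of $S_n(\psi)h$ in a linear direction $\Delta=(\Delta_\theta,\Delta_A)$ is $-\Delta(\sigma_n(\psi)h)$.

**4. General results.**

4.1. *The identifiability assumption.* The only link required between the fitted model and the true law is finite dimensional.

(F) There is a point $\theta_*$, possibly depending on $n$ and at distance at least $1/K$ from the boundary of $\Theta$, such that $p\bar L_n(\theta_*)-p\bar L_n(\theta)\ge|\theta-\theta_*|^2/K$ for all $\theta\in\Theta$.

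Put $A_*=A_{\theta_*}$, $\psi_*=(\theta_*,A_*)$, $\bar\sigma_n=\mathrm E\sigma_n(\psi_*)$ and $[h,k]=h_\theta'k_\theta+\int h_Ak_A\,dA_*$. Then $I_n(h,k)\equiv\mathrm E\mathcal I_n(\psi_*)(h,k)=[\bar\sigma_nh,k]$.

REMARK 2. KLF assume uniqueness of the full Kullback–Leibler maximizer and injectivity of the information operator. Here the infinite-dimensional parts of both properties are proved. Condition (F) is verified for the correct model in Section 5.1 and for $q=0$ in Section 6.1. It remains an assumption when $\gamma$ is estimated under misspecification.

4.2. *Consistency.* The first result requires no limit for the design or for $\psi_*$.

THEOREM 1. *Under* (A1), (A2), (B) *and* (F), *$\sup_\theta|pL_n(\theta)-p\bar L_n(\theta)|\to0$ and $\|\hat\psi_n-\psi_*\|\to0$ in probability. Moreover, $\|\hat A_\theta-A_*\|_\infty=o_P(1)$ uniformly over $|\theta-\theta_*|\le\varepsilon_n$, for any $\varepsilon_n\to0$.*

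4.3. *Asymptotic normality.* The following is the main result of the paper.

THEOREM 2. *Assume* (A1), (A2), (B) *and* (F).

(i) *$\bar\sigma_n$ is a bijection of $\mathcal B$ whose inverse is bounded uniformly in $n$. The matrix $\tilde I_n$ defined by $\tilde I_n^{-1}k_\theta=(\bar\sigma_n^{-1}(k_\theta,0))_\theta$ has eigenvalues bounded away from $0$ and $\infty$.*

(ii) *Uniformly over $\|k\|_v\le1$,*

$$\sqrt n(\hat\psi_n-\psi_*)(k)=\sqrt n\,S_n(\psi_*)\bar\sigma_n^{-1}k+o_P(1).$$

(iii) *The sequence $\sqrt n(\hat\theta_n-\theta_*,\hat A_n-A_*)$ is asymptotically tight in $\mathbb R^{d+q}\times\ell^\infty[0,\tau]$. Every weak limit point is a centered Gaussian process. Its covariance is the limit, along the same subsequence, of*

$$\mathcal C_n(k,\tilde k)=n\operatorname{cov}\{S_n(\psi_*)\bar\sigma_n^{-1}k,\ S_n(\psi_*)\bar\sigma_n^{-1}\tilde k\},$$

*where $k,\tilde k$ range over the Euclidean coordinate vectors and the elements $(0,\mathbf 1_{[0,t]})$. If these covariances converge, the whole sequence converges weakly.*

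(iv) *For any $\varepsilon_n\to0$, uniformly over $|\theta-\theta_*|\le\varepsilon_n$,*

$$2n\{pL_n(\hat\theta_n)-pL_n(\theta)\}=n(\theta-\hat\theta_n)'\tilde I_n(\theta-\hat\theta_n)+o_P(1+n|\theta-\theta_*|^2).$$

REMARK 3. Part (iv) extends the expansion of Murphy and van der Vaart (2000) to this setting. Evaluating it at $\hat\theta_n+n^{-1/2}u$, for coordinate vectors $u$ and their pairwise sums, gives a matrix $\hat I_n$ with $\hat I_n-\tilde I_n\to0$ in probability.

**5. Results under a correctly specified model.**

5.1. *Identifiability.* In this section the covariates are nonrandom, or are conditioned upon.

(H1) The failure times $T_i$ are independent given $b$ and follow (1.1) with parameter $\psi_0=(\theta_0,A_0)$. The point $\theta_0$ is interior to $\Theta$, and $a_0$ is positive and bounded. The censoring times $C_i\in(0,\tau]$ are independent of each other and of $(b,T)$, with $\mathrm P(C_i=\tau)\ge1/K$. The covariates satisfy $\|Z_i\|_v\le K$ and are constant on a fixed interval $[0,\tau_0]$, $0<\tau_0<\tau$. The empirical covariance matrix of the $Z_i(0)$ is at least $I/K$.

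(H2) Let $\varrho_i=\exp\{\beta_0'Z_i(0)+\Sigma_{\gamma_0,ii}/2\}$ and $\nu_i=\varrho_i(e^{\Sigma_{\gamma,ii}}-e^{\Sigma_{\gamma_0,ii}})$. For all $\gamma$,

$$n^{-1}\sum_{i\ne j}(\Sigma_{\gamma,ij}-\Sigma_{\gamma_0,ij})^2+n^{-2}\sum_{i,j}(\nu_i-\nu_j)^2\ge|\gamma-\gamma_0|^2/K.$$

PROPOSITION 2. *Under* (B), (H1) *and* (H2), *conditions* (A1), (A2) *and* (F) *hold, possibly with a larger $K$, and $\psi_*=\psi_0$.*

REMARK 4. The first sum in (H2) measures identification through correlation. The second measures identification through nonproportionality of the marginal hazards, as in Elbers and Ridder (1982) and KLF. If the diagonal of $\Sigma_\gamma$ is constant and $\beta_0\ne0$, the second sum controls the common variance.

For Example 1, (H2) holds when the off-diagonal parts of the matrices $n^{-1/2}G_k$ have a uniformly positive definite Gram matrix. An identity component may be added if the diagonals are constant and $\beta_0\ne0$. For Example 2, it holds when $\beta_0\neq0$ and a positive fraction of sites have a neighbor within a fixed distance.

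5.2. *Efficiency.* Under the correct model, the sandwich covariance reduces to the inverse information.

THEOREM 3. *Under* (B), (H1) *and* (H2), *$\mathcal C_n(k,\tilde k)=[k,\bar\sigma_n^{-1}\tilde k]$, and the following hold.*

(i) *$\sqrt n\,\hat I_n^{1/2}(\hat\theta_n-\theta_0)\rightsquigarrow N(0,I)$.*

(ii) *If $\Theta_0$ is the intersection of $\Theta$ with an affine subspace of codimension $l$ through $\theta_0$, then $2n\{pL_n(\hat\theta_n)-\sup_{\Theta_0}pL_n\}\rightsquigarrow\chi^2_l$.*

(iii) *For bounded sequences $h_n$ in $\mathcal B$, the log-likelihood ratio of $\psi_0^{h_n/\sqrt n}$ to $\psi_0$ is $\sqrt nS_n(\psi_0)h_n-I_n(h_n,h_n)/2+o_P(1)$. If $\mathcal C_n(k,k)\to v$, then $\hat\psi_n(k)$ is regular along these alternatives, with limit law $N(0,v)$. The limit law of any regular estimator of $\psi(k)$ has $N(0,v)$ as a convolution factor.*

**6. Results under model misspecification.**

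6.1. *Fixed working covariances.* The next condition is the usual requirement that covariates vary within risk sets.

(A3) $n^{-1}\sum_i\mathrm E\int Y_i(u'Z_i+g)^2d\mu\ge|u|^2/K$ for all $u\in\mathbb R^d$ and all bounded nonrandom functions $g$.

PROPOSITION 3. *Assume* (A1)–(A3) *and* (B), *with $q=0$. Then $p\bar L_n$ has a unique maximizer, and* (F) *holds whenever this maximizer stays away from the boundary of $\Theta$.*

No closeness of the fitted model to the truth is needed here.

6.2. *Treatment effects and ratios of coefficients.* We do not estimate all of $\mathcal C_n$ under unknown dependence. For the contrasts singled out by KLF, however, a simple variance estimator is available.

(J) The covariates are time independent, and $\mathbb R^d=\mathcal U\oplus\mathcal V$. Let $\mathcal O$ be the $\sigma$-field generated by all $V_i$, $\delta_i$ and $u'Z_i$, $u\in\mathcal U$. Given $\mathcal O$, the $Z_i$ are independent, and $\mathrm E[v'Z_i\mid\mathcal O]=v'z_0$ for all $v\in\mathcal V$ and some nonrandom $z_0$.

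THEOREM 4. *Assume* (A1), (A2), (B), (F) *and* (J). *Then $\beta_*\in\mathcal U$. Let $w$ be orthogonal to $\mathcal U$, let $\hat v$ be the $\beta$ component of $\hat I_n^{-1}(w,0)$, and put*

$$\hat s_n^2=n^{-1}\sum_i\{\hat v'(Z_i-\bar Z)\}^2(\delta_i-H_im_i)^2,$$

*evaluated at $\hat\psi_n$, where $\bar Z$ is the sample mean. Let $s_n^2=\mathcal C_n(k,k)$ for $k=(w,0,0)$. Then $\hat s_n^2-s_n^2\to0$ in probability. If $\liminf s_n>0$, then $\sqrt n\,w'\hat\beta_n/\hat s_n\rightsquigarrow N(0,1)$.*

REMARK 5. Condition (J) covers two situations.

First, suppose the first covariate is a treatment assigned by simple randomization which affects neither failure nor censoring. Take $\mathcal V$ to be the first coordinate axis and $\mathcal U$ its orthogonal complement. The theorem gives a valid test of no treatment effect.

Second, suppose the $Z_i$ are i.i.d., affect the outcomes only through the indices $\beta_0'Z_i$, and have $\mathrm E[Z_i\mid\beta_0'Z_i]$ linear, as in Li and Duan (1989). Take $\mathcal U$ to be the span of $\beta_0$ and $\mathcal V=\{v:\operatorname{cov}(v'Z_i,\beta_0'Z_i)=0\}$. Inverting the tests with $w=(1,-\lambda,0,\dots,0)'$ gives confidence sets for $\beta_{01}/\beta_{02}$.

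Neither null hypothesis involves the realized frailties. By Remark 1, the tests are therefore valid under arbitrary frailty distributions and dependence, provided the other conditions hold given the frailties.

**7. Proofs.** Constants $C,c>0$ do not depend on $n$ or the data. Likewise, $\omega$ denotes a bounded nondecreasing function with $\omega(0+)=0$. All three may change from line to line. Unless stated otherwise, $A(\tau)$ and the $H_i$ are bounded by a fixed constant. Stochastic order symbols refer to outer probability where necessary.

Integration by parts gives, for right-continuous $\Delta$ of bounded variation with $\Delta(0)=0$,

$$\Big|\int g\,d\Delta\Big|\le C\|g\|_v\|\Delta\|_\infty .\tag{7.1}$$

In particular, $\max_i|H_i(\psi)-H_i(\tilde\psi)|\le C\|\psi-\tilde\psi\|$.

Write $\Sigma=\Sigma_\gamma$, $B=\Sigma^{1/2}$, $D_i=H_ie^{b_i}$, $D=\operatorname{diag}(D_i)$, $r_i=\delta_i-D_i$ and $\partial_i=\partial/\partial b_i$. We allow $\delta_i\in[0,1]$. By (B), $\Sigma\le KI$. Under $\pi$ we have $b=Bu$, where the negative log-density of $u$ has gradient $u-Br$ and Hessian $I+BDB\ge I$. Since $B(I+BDB)^{-1}B\le(K^{-1}I+D)^{-1}$, the Brascamp–Lieb inequality gives

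$$\operatorname{var}_\pi F\le\sum_i\Big\langle\frac{(\partial_iF)^2}{K^{-1}+D_i}\Big\rangle\le K\langle|\nabla F|^2\rangle.\tag{7.2}$$

LEMMA 1. *We have $c\le m_i\le C$, $\langle e^{t|b_i|}\rangle\le C_t$ for every $t$, $\langle e^{D_i/2}\rangle\le C$ and $\langle|u|^2\rangle\le Cn$.*

PROOF. Integration by parts gives $\langle u\rangle=B\langle r\rangle$, so $\langle b\rangle=\Sigma\langle r\rangle$. The entries of $\Sigma$ are nonnegative and $r_j\le1$, so $\langle b_i\rangle\le K$. Strong log-concavity implies $\langle e^{t(b_i-\langle b_i\rangle)}\rangle\le e^{Kt^2/2}$ [Ledoux (2001), Chapter 5]. Hence $m_i\le C$.

It follows that $\langle r_j\rangle\ge-C$ and so $\langle b_i\rangle\ge-C$. This gives the exponential moments of $b_i$ and, by Jensen's inequality, $m_i\ge c$. Next, $\log\langle e^{D_i/2}\rangle$ is the increase in $\Phi$ when $H_i$ is halved, which is at most $CH_i$. Finally, $\langle|u|^2\rangle\le n+|B\langle r\rangle|^2$ by the Poincaré inequality for $u$. □

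We now set up the stability result. Attach to subject $i$ a mark $x_i$, in a fixed compact convex set, whose first two coordinates are $\delta_i$ and $H_i$. Write $y=(x,\gamma)$ and $\|y-\tilde y\|_n=\|x-\tilde x\|_n+|\gamma-\tilde\gamma|$.

A *site function* is a $C^1$ function $\varphi(b_i,x_i)$ which, with its first derivatives, is bounded by $Ce^{C|b_i|}$. A *local field* $G=(G_j(b;y))_{j\le n}$ is a sum of boundedly many products of boundedly many factors of the form

$$\sum_kT_{jk}(\gamma)\varphi(b_k,x_k).$$

Here $\varphi$ is a site function and $T(\gamma)$ is symmetric. The absolute row sums of $T(\gamma)$ are at most $C$, and those of $T(\gamma)-T(\tilde\gamma)$ are at most $C|\gamma-\tilde\gamma|$. By Lemma 1, each factor has bounded moments of every order under $\pi$.

An array $f(y)=(f_j(y))_{j\le n}$ is *stable* if, for all $y,\tilde y$ and $L>0$,

$$\|f(y)\|_n\le C,\qquad \|f(y)\mathbf 1\{|f(y)|>L\}\|_n\le\omega(1/L),\qquad\|f(y)-f(\tilde y)\|_n\le\omega(\|y-\tilde y\|_n).\tag{7.3}$$

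Sums of stable arrays are stable. So is the coordinatewise product of a stable array and a uniformly bounded stable array.

LEMMA 2. *Suppose that $G$ and the $b$-gradients of $F$ and $F^\dagger$ are local fields, and that $\partial\varphi/\partial b$ is a site function. Then:*

(a) *$(\langle G_j\rangle)_j$ is uniformly bounded and stable;*

(b) *$(\operatorname{cov}_\pi\{F,\varphi(b_j,x_j)\})_j$ is stable;*

(c) *$\operatorname{cov}_\pi(F,F^\dagger)$ is the sum of the coordinates of a stable array.*

PROOF. *Step 1: coupling.* Let $u_t$ be the stationary solution of $du_t=-(u_t-Br_t)\,dt+\sqrt2\,dW_t$, so that $b_t=Bu_t$ has law $\pi$. Drive the corresponding process $\tilde u_t$ for $\tilde y$ by the same Brownian motion, and put $\varepsilon=\|y-\tilde y\|_n$. Then

$$\tfrac12\tfrac d{dt}|u-\tilde u|^2=-|u-\tilde u|^2+(b-\tilde b)'(r-\tilde r)+\tilde u'(\tilde B-B)r-u'(\tilde B-B)\tilde r .$$

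Monotonicity of the exponential gives $(b_i-\tilde b_i)(r_i-\tilde r_i)\le|b_i-\tilde b_i||x_i-\tilde x_i|(1+e^{\tilde b_i})$. In operator norm, $\|B-\tilde B\|\le\|\Sigma-\tilde\Sigma\|^{1/2}\le C\varepsilon^{1/2}$. By Lemma 1, the last three terms in the display have total expectation at most $Cn\varepsilon^{1/2}$. After discarding a sufficiently long initial time interval, we therefore have $\mathrm E\|u_t-\tilde u_t\|_n^2\le C\varepsilon^{1/2}$ for all $t\ge0$. The same bound follows for $b_t-\tilde b_t$.

For a site function, the mean value theorem now gives $n^{-1}\sum_k\mathrm E|\varphi(b_{t,k},x_k)-\varphi(\tilde b_{t,k},\tilde x_k)|\le\omega(\varepsilon)$. The row and column sum bounds transfer this to every factor of a local field. These factors have bounded moments of all orders, so Hölder's inequality yields

$$\sup_{t\ge0}\mathrm E\|G(b_t;y)-G(\tilde b_t;\tilde y)\|_n^2\le\omega(\varepsilon).\tag{7.4}$$

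This proves (a).

*Step 2: representation.* Let $v_t$ solve $\dot v=-(I+BD_tB)v$ with $v_0=B\nabla F(b_0)$, and put $w_t=Bv_t$. Then $|v_t|\le e^{-t}|v_0|$. The Helffer–Sjöstrand representation is

$$\operatorname{cov}_\pi(F,F^\dagger)=\int_0^\infty\mathrm E[w_t'\nabla F^\dagger(b_t)]\,dt .$$

Indeed, if $P_t$ is the semigroup of $u_t$, the covariance equals $\int_0^\infty\langle\nabla_uF\cdot\nabla_uP_tF^\dagger\rangle dt$, and $v_t$ is the derivative of the flow in direction $v_0$. This proves the formula for test functions, and both sides are continuous in the Sobolev norm of $\pi$. For (b) and (c) it thus suffices to prove that

$$f_j(y)=\int_0^\infty\mathrm E[w_{t,j}G_j(b_t)]\,dt$$

is stable for every local field $G$.

*Step 3: truncation.* Fix $L\ge1$ and put $L(t)=Le^{8Kt}$. Let $D_t^L$ be $D_t$ with its entries truncated at $L(t)$. Define $v^L$ and $w^L=Bv^L$ as before, using $D^L_t$, with the coordinates of $\nabla F(b_0)$ clipped to $[-L,L]$. Since $\dot w^L=-w^L-\Sigma D_t^Lw^L$, the row sum bound gives

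$$\max_j|w^L_{t,j}|\le KL\exp\Big\{K\int_0^tL(s)ds\Big\}\le KLe^{L(t)/8}.\tag{7.5}$$

Let $e=v-v^L$. Using $D\ge D-D^L\ge0$ and completing the square,

$$\tfrac d{dt}|e|^2=-2|e|^2-2(Be)'D(Be)-2(Be)'(D-D^L)w^L\le-2|e|^2+\tfrac12(w^L)'(D-D^L)w^L .$$

Lemma 1 gives $\mathrm E(D_{t,j}-L(t))^+\le Ce^{-L(t)/2}$. Together with (7.5), this bounds the expectation of the last term by $CnL^2e^{-L/4}\le Cn/L^2$. The fourth moments of $\nabla F$ give $\mathrm E|e_0|^2\le Cn/L^2$. Hence $\sup_t\mathrm E\|w_t-w_t^L\|_n^2\le C/L^2$.

*Step 4: conclusion.* Put $f_j^{L,T}=\int_0^T\mathrm E[w^L_{t,j}G_j(b_t)]dt$. The Cauchy–Schwarz and Minkowski inequalities give, uniformly in $y$ and $n$,

$$\|f-f^{L,T}\|_n\le C(e^{-T}+T/L).$$

The right side can be made arbitrarily small. For fixed $L$ and $T$, the array $f^{L,T}$ is uniformly bounded by (7.5). This proves the first two parts of (7.3).

On $[0,T]$, both $w^L$ and $D^L$ are bounded by constants depending on $L$ and $T$. Apply Gronwall's inequality to the equation for $w^L-\tilde w^L$, using (7.4) for the local fields $(D_j)$ and $\nabla F$. This shows that $\sup_{t\le T}\mathrm E\|w_t^L-\tilde w_t^L\|_n^2\to0$ as $\varepsilon\to0$, uniformly in $n$. By (7.4) for $G$, the same is true of $\|f^{L,T}(y)-f^{L,T}(\tilde y)\|_n$. The third part of (7.3) follows. □

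For a direction $\xi$ in $(H,\gamma)$, put $\|\xi\|_n=\|(\xi_i)_{i\ge1}\|_n+|\xi_0|$. Let $\Sigma^\xi$ and $\Sigma^{\xi\eta}$ denote directional derivatives of $\Sigma_\gamma$.

LEMMA 3. *The derivatives of $\Phi$ in $\delta_i$ and $H_i$ are bounded by $C$, and those in $\gamma$ by $Cn$. Also*

$$|\nabla^2\Phi[\xi,\eta]|\le Cn\|\xi\|_n\|\eta\|_n.\tag{7.6}$$

*For directions with bounded coordinates, $n^{-1}\nabla^2\Phi[\xi,\eta]$ has a modulus of continuity $\omega$ with respect to $\|\cdot\|_n$, jointly in $(\delta,H,\gamma,\xi,\eta)$.*

PROOF. The derivative of a Gaussian expectation with respect to its covariance is the expectation of $\frac12\sum\Sigma^\xi_{ij}\partial_i\partial_j$ applied to the integrand. This holds also for singular $\Sigma$. Thus $\nabla\Phi[\xi]=\langle F_\xi\rangle$, where

$$F_\xi=-\sum_i\xi_ie^{b_i}+\tfrac12r'\Sigma^\xi r-\tfrac12\sum_i\Sigma^\xi_{ii}D_i,\qquad \partial_jF_\xi=-\xi_je^{b_j}-D_j\{(\Sigma^\xi r)_j+\tfrac12\Sigma^\xi_{jj}\}.$$

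Since also $\partial\Phi/\partial\delta_i=\langle b_i\rangle$, Lemma 1 gives the first-order bounds.

Differentiating again gives $\nabla^2\Phi[\xi,\eta]=\operatorname{cov}_\pi(F_\xi,F_\eta)+\sum_j\langle G_j\rangle$, with

$$\begin{aligned}G_j={}&-\xi_je^{b_j}\{(\Sigma^\eta r)_j+\tfrac12\Sigma^\eta_{jj}\}+\{(\Sigma^\xi r)_j+\tfrac12\Sigma^\xi_{jj}\}\partial_jF_\eta\\&+\tfrac12D_j\sum_k\Sigma^\xi_{jk}\Sigma^\eta_{jk}D_k+\tfrac12\{r_j(\Sigma^{\xi\eta}r)_j-\Sigma^{\xi\eta}_{jj}D_j\}.\end{aligned}$$

By Lemma 1, $\langle(\partial_jF_\xi)^2\rangle\le C(|\xi_j|+|\xi_0|)^2$ and $\langle|G_j|\rangle\le C(|\xi_j|+|\xi_0|)(|\eta_j|+|\eta_0|)$. With (7.2), this proves (7.6).

When bounded $\xi_j$ and $\eta_j$ are included in the marks, $\nabla F_\xi$, $\nabla F_\eta$ and $G$ are local fields. Lemma 2 gives continuity in $(\delta,H,\gamma)$, and (7.6) gives continuity in the directions. □

By duality, (7.6) shows that the derivative $\dot m$ of $(m_i)$ in direction $\xi$ satisfies

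$$\|\dot m\|_n\le C\|\xi\|_n .\tag{7.7}$$

Let $d_H(X,\tilde X)$ be the fraction of indices at which two samples differ.

LEMMA 4. *Let the $X_i$ be independent given a Gaussian vector $\zeta$ with covariance at most $KI$. Suppose the conditional law of $X_i$ is a $C$-Lipschitz function of $\zeta_i$ in total variation, as it is under* (A2).

(a) *If $f$ is 1-Lipschitz for $d_H$, then $\log\mathrm Ee^{\lambda(f-\mathrm Ef)}\le C\lambda^2/n$.*

(b) *If $f$ has modulus $\omega$ for $d_H$, then $\operatorname{var}f\to0$ at a rate depending only on $\omega$ and the constants. The same holds for a function of $\zeta$ with modulus $\omega$ for $\|\cdot\|_n$.*

PROOF. Given $\zeta$, apply the bounded differences inequality. Coordinatewise coupling shows that $\mathrm E[f\mid\zeta]$ is $C$-Lipschitz for $\|\cdot\|_n$, so Gaussian concentration completes (a).

For (b), given $\varepsilon>0$ choose $L$ with $\omega(s)\le\varepsilon+Ls$ for all $s$. The universally measurable function $\inf_{\tilde X}\{f(\tilde X)+Ld_H(X,\tilde X)\}$ is $L$-Lipschitz and within $\varepsilon$ of $f$. Now use (a). The Gaussian case is the same. □

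LEMMA 5. *Assume* (A2) *and* (B). *Let $H_i\ge0$, $\xi_i$ and $\phi_i$ be uniformly bounded functions of $X_i$, and let $\gamma$ and a bounded $\xi_0$ be nonrandom. Put $f(X)=\sum_i\phi_i+\nabla\Phi[\xi]$. Then $\operatorname{var}f\le Cn$. Along any subsequence on which $n^{-1}\operatorname{var}f\to s^2$, we have $n^{-1/2}(f-\mathrm Ef)\rightsquigarrow N(0,s^2)$.*

PROOF. *Step 1: replacing one observation.* Let $X^\circ$ be an independent copy of $X$ given $\zeta$. Write $X^{\mathcal S}$ for $X$ with the coordinates in $\mathcal S$ taken from $X^\circ$, and put $\Delta_jf=f(X^{\{j\}})-f(X)$. Define

$$\chi_j=1+\operatorname{sign}(H_j^\circ-H_j),\qquad\Gamma_j=\chi_j^{1/2}\Delta_jf .$$

The values of $\chi_j$ before and after exchanging $X_j$ and $X_j^\circ$ sum to 2. Hence $\chi_j$ may be inserted in the conditional expectation, given $\zeta$, of any quantity that is invariant under this exchange. This lets us consider only replacements that do not decrease $H_j$.

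Such a replacement reweights $\pi$ by $\rho_j=\exp\{(\delta_j^\circ-\delta_j)b_j-(H_j^\circ-H_j)^+e^{b_j}\}$. It changes $F_\xi$ by

$$G_j=-(\xi_j^\circ-\xi_j)e^{b_j}+(r_j^\circ-r_j)(\Sigma^\xi r)_j+\tfrac12\Sigma_{jj}^\xi\{(r_j^\circ-r_j)^2-D_j^\circ+D_j\}.$$

Consequently

$$\Gamma_j=\chi_j^{1/2}\Big[\phi_j^\circ-\phi_j+\frac{\operatorname{cov}_\pi(F_\xi,\rho_j)+\langle\rho_jG_j\rangle}{\langle\rho_j\rangle}\Big],$$

where $\pi$ is the conditional law at $X$ for every $j$.

Include in the marks the values of $\delta,H,\xi,\phi$ at $X_j$ and $X_j^\circ$, together with $\chi_j^{1/2}$ and $(H_j^\circ-H_j)^+$. Then $\rho_j$ and $\partial_j\rho_j$ are site functions, and $\langle\rho_j\rangle\ge c$ by Jensen's inequality. By Lemma 2, $\Gamma$ is stable. In particular, it has a modulus $\omega$ as a map from $(X,X^\circ)$, with distance $d_H$, into $\|\cdot\|_n$. The Efron–Stein inequality gives $\operatorname{var}(f\mid\zeta)\le\frac12\sum_j\mathrm E[\Gamma_j^2\mid\zeta]\le Cn$.

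*Step 2: fluctuations given $\zeta$.* Let $\mathcal S$ contain each index independently with probability $t$. For bounded $g$, differentiate $\mathrm E[g(X)f(X^{\mathcal S})\mid\zeta]$ in $t$ and use the exchange of $X_j$ and $X_j^\circ$. This gives the identity of Chatterjee (2008), with $\chi_j$ inserted:

$$\operatorname{cov}(f,g\mid\zeta)=\int_0^1\frac1{2(1-t)}\,\mathrm E\Big[\sum_{j\notin\mathcal S}\chi_j\,\Delta_jg(X)\,\Delta_jf(X^{\mathcal S})\Bigm|\zeta\Big]dt.\tag{7.8}$$

Put

$$T_t=\frac1{2n(1-t)}\sum_{j\notin\mathcal S}\Gamma_j(X,X^\circ)\,\Gamma_j(X^{\mathcal S},X^\circ).$$

Given $j\notin\mathcal S$, the two factors have the same law, so $\mathrm E|T_t|\le C$ uniformly in $t$. For fixed $t<1$, (7.3) shows that $T_t$ has a modulus of continuity for $d_H$ as a function of the triples $(X_j,X_j^\circ,\mathbf 1\{j\in\mathcal S\})$. Lemma 4 and dominated convergence give $\int_0^1\mathrm E|T_t-\mathrm ET_t|dt\to0$. Taking $g=f$ in (7.8) shows that $\int_0^1\mathrm ET_tdt=v_{1n}\equiv n^{-1}\mathrm E\operatorname{var}(f\mid\zeta)$.

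Let $\bar f=\mathrm E[f\mid\zeta]$, and take $g=\exp\{\mathrm i\lambda(f-\bar f)/\sqrt n\}$ in (7.8). Replace $\Delta_jg$ by $\mathrm i\lambda g\Delta_jf/\sqrt n$. After division by $\sqrt n$, the expected absolute error is at most

$$C_\lambda\Big\{n^{-1}\sum_j\mathrm E\,\Gamma_j^2\min(1,\Gamma_j^2/n)\Big\}^{1/2},$$

which tends to zero by (7.3). Thus $\varphi_n(\lambda)=\mathrm E[g\mid\zeta]$ satisfies $d\varphi_n/d\lambda=-\lambda v_{1n}\varphi_n+o(1)$ in $L_1$, locally uniformly in $\lambda$. Solving this equation gives

$$\mathrm E|\varphi_n(\lambda)-e^{-\lambda^2v_{1n}/2}|\to0.\tag{7.9}$$

*Step 3: fluctuations of $\bar f$.* Let $\ell_j$ and $\ell_j^\circ$ be the scores of $p_j$ with respect to $\zeta_j$, evaluated at $X_j$ and $X_j^\circ$. Put $z_j=\chi_j^{1/2}(\ell_j^\circ-\ell_j)/2$. Then

$$\partial\bar f/\partial\zeta_j=\operatorname{cov}(f,\ell_j\mid\zeta)=\mathrm E[\Gamma_jz_j\mid\zeta],\qquad\mathrm E[|z_j|^2\mid\zeta]\le C.$$

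Hence $\|\nabla\bar f\|_n\le C$, and $v_{2n}\equiv n^{-1}\operatorname{var}\bar f\le C$ by the Gaussian Poincaré inequality. This completes the variance bound.

We claim that $\nabla\bar f$ has a modulus $\omega$ for $\|\cdot\|_n$. For two values $\zeta$ and $\tilde\zeta$, couple each $X_j$ and each $X_j^\circ$ maximally and independently. Disagreement at $j$ has probability at most $C|\zeta_j-\tilde\zeta_j|$. Also, by (A2),

$$\int\min(p_j,\tilde p_j)|\ell_j-\tilde\ell_j|\le2\int\big|\tilde p_j^{1/2}\,\partial p_j^{1/2}-p_j^{1/2}\,\partial\tilde p_j^{1/2}\big|\le C|\zeta_j-\tilde\zeta_j|,$$

where $\partial$ is the derivative in the conditioning variable. Using Cauchy–Schwarz on the disagreement event, we obtain $\mathrm E|z_j-\tilde z_j|\le C|\zeta_j-\tilde\zeta_j|^{1/2}$. Let $\tilde\Gamma^L$ be $\tilde\Gamma$ clipped at $L$, and write

$$\Gamma_jz_j-\tilde\Gamma_j\tilde z_j=(\Gamma_j-\tilde\Gamma_j)z_j+(\tilde\Gamma_j-\tilde\Gamma_j^L)(z_j-\tilde z_j)+\tilde\Gamma_j^L(z_j-\tilde z_j).$$

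The expectations of the three terms have $\|\cdot\|_n$-norms at most $\omega(\|\zeta-\tilde\zeta\|_n)$, $\omega(1/L)$ and $CL\|\zeta-\tilde\zeta\|_n^{1/2}$. The claim follows.

Let $\zeta^t=t\zeta+(1-t^2)^{1/2}\zeta^\circ$, with $\zeta^\circ$ an independent copy of $\zeta$. The Gaussian covariance identity [see Chatterjee (2009)] is

$$\operatorname{cov}(\bar f,g)=\int_0^1\mathrm E[\nabla g(\zeta)'\,\Xi\,\nabla\bar f(\zeta^t)]\,dt .$$

The quantity $n^{-1}\nabla\bar f(\zeta)'\Xi\nabla\bar f(\zeta^t)$ is bounded, and its variance tends to zero by the claim and Lemma 4. The differential equation argument of Step 2 shows that $n^{-1/2}(\bar f-\mathrm Ef)$ has characteristic function $e^{-\lambda^2v_{2n}/2}+o(1)$. Combining this with (7.9) proves the lemma, since $v_{1n}+v_{2n}=n^{-1}\operatorname{var}f$. □

PROOF OF PROPOSITION 1. By Lemma 4, the event $n^{-1}\sum_iY_i(\tau)\ge1/(2K)$ has probability tending to one. We work on this event here and below.

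At first let $A$ be unrestricted. For indices with $H_i\ge1$ use $e^{-D_i}\le CD_i^{-4K}$, and for the others use $e^{-D_i}\le1$. Computing the resulting Gaussian integral gives $\Phi\le Cn-4K\sum_i\log^+H_i$. Subjects with $V_i=\tau$ have $H_i\ge cA(\tau)$. Jensen's inequality bounds the first term of $L_n$ by $1+\log^+A(\tau)$. Hence $L_n(\theta,A)\le C-\log^+A(\tau)$. Jensen's inequality also gives $L_n(\theta,\bar N)\ge-C$. We may therefore restrict attention to $A(\tau)\le C$.

For such $A$, Lemma 1 shows that $1/J_n\in\mathcal G$ for a suitable $M$. Put $dA^+=d\bar N/J_n(\cdot;\theta,A)$ and $g=dA/dA^+$. Since $\Phi$ is convex in $H$ with gradient $-m$,

$$L_n(\theta,A^+)-L_n(\theta,A)\ge\int(g-1-\log g)\,d\bar N\ge0 .$$

Thus the supremum may be taken over densities in $\mathcal G$. It is attained by Helly's selection theorem, and every maximizer has $g=1$, which is (3.1). Taking expectations gives the same conclusions for $\bar L_n$.

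For uniqueness, let $h_\gamma=0$ and $Q_i=\int Y_i(\kappa_i^h)^2e^{\beta'Z_i}dA$. Then $(\xi_i^h)^2\le H_iQ_i$ and $\nabla^2\Phi[\xi^h,\xi^h]=\operatorname{var}_\pi(\sum_i\xi_i^he^{b_i})$. By (7.2) and Lemma 1,

$$\mathcal I_n(\psi)(h,h)\ge n^{-1}\sum_iQ_i\Big\langle\frac{e^{b_i}}{1+KD_i}\Big\rangle\ge cn^{-1}\sum_i\int Y_i(\kappa_i^h)^2dA.\tag{7.10}$$

The second derivatives of $L_n$ and $\bar L_n$ along $\psi^{sh}$ are $-\mathcal I_n(\psi^{sh})(h,h)$ and its expectation. So both criteria are strongly concave in the log-density of $A$, over densities in $[1/M,M]$. This proves uniqueness. It also shows, by the implicit function theorem, that $pL_n$ is continuously differentiable in the interior of $\Theta$. □

Put $U_n(t)=\sqrt n\{\bar N(t)-\int_0^tJ_n(\cdot;\psi_*)dA_*\}$, so that $\sqrt nS_n(\psi_*)(0,g)=\int g\,dU_n$.

LEMMA 6. *Both $\sqrt n\|\bar N-\mu\|_\infty$ and $\|U_n\|_\infty$ are $O_P(1)$. For any $\varepsilon_n\to0$,*

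$$\sup\Big\{\Big|\int g\,dU_n\Big|:\|g\|_v\le1,\ \int|g|\,dt\le\varepsilon_n\Big\}=o_P(1).$$

PROOF. For an interval $(s,t]$, put $P_i=\mathrm P(s<V_i\le t,\delta_i=1\mid\zeta_i)$ and $\bar P=n^{-1}\sum P_i$. Let $\alpha=\mathrm E\bar P\le K(t-s)$. By (A2), $|\partial P_i/\partial\zeta_i|^2\le CP_i$. The Gaussian Poincaré inequalities in $L_2$ and $L_4$ give $\operatorname{var}\bar P\le C\alpha/n$ and $n^2\mathrm E(\bar P-\alpha)^4\le C\mathrm E\bar P^2$. Adding the conditional fourth moment of a sum of independent indicators, we get

$$n^2\mathrm E\{(\bar N-\mu)(t)-(\bar N-\mu)(s)\}^4\le C\{(t-s)^2+(t-s)/n\}.$$

For $l\le\lceil\log_2n\rceil$, the largest increment of $\sqrt n(\bar N-\mu)$ across a dyadic cell of level $l$ therefore has $L_4$-norm at most $C2^{-l/4}$. Within a cell of the finest level, monotonicity bounds the oscillation by the absolute increment plus $Cn^{-1/2}$. Summing over levels shows that the largest oscillation over cells of level $l$ has expectation at most $C2^{-l/4}$.

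By (3.1), $U_n=\sqrt n(\bar N-\mu)-\int_0^\cdot\sqrt n(J_n-\bar J_n)dA_*$, with $dA_*\le C\,dt$. Lemma 5 with $\xi=\eta^t$ gives $n\operatorname{var}J_n(t;\psi_*)\le C$. By Cauchy–Schwarz, the second term satisfies the same oscillation bound. Taking $l=0$ gives the first assertion.

Let $U_n^l$ be the linear interpolant of $U_n$ on the grid of level $l$. By (7.1), for $\|g\|_v\le1$,

$$\Big|\int g\,dU_n\Big|\le C\|U_n-U_n^l\|_\infty+C2^l\|U_n\|_\infty\int|g|\,dt .$$

Let $n\to\infty$ and then $l\to\infty$. □

PROOF OF THEOREM 1. For $g\in\mathcal G$, put $A^g=\int_0^\cdot g\,d\mu$ and $\hat A^g=\int_0^\cdot g\,d\bar N$. By Lemma 3, $R_n$ is Lipschitz in $\psi$ and in $d_H$. Thus (7.1) and Lemma 6 give, uniformly in $(\theta,g)$,

$$L_n(\theta,\hat A^g)-\bar L_n(\theta,A^g)=R_n(\theta,A^g)-\mathrm ER_n(\theta,A^g)+O_P(n^{-1/2}).$$

The functions $A^g$ are uniformly Lipschitz, so the pairs $(\theta,A^g)$ lie in a fixed totally bounded set. By Lemma 4 the right side is uniformly $o_P(1)$. This proves the assertion about profiles, and (F) gives $\hat\theta_n-\theta_*=o_P(1)$.

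Now let $|\theta-\theta_*|\le\varepsilon_n$, and write $\hat A_\theta=\hat A^g$ and $A_*=A^{g_*}$. The uniform approximation and the Lipschitz property in $\theta$ give $\bar L_n(\psi_*)-\bar L_n(\theta_*,A^g)=o_P(1)$. By (7.10) and (A1), the left side is at least $c\int(\log g-\log g_*)^2d\mu$. Hence $\|A^g-A_*\|_\infty=o_P(1)$, and the same holds for $\hat A^g$. □

PROOF OF THEOREM 2. *Step 1: invertibility.* From the definition of $\sigma_n$, (7.6) and (7.7),

$$|(\sigma_n(\psi)h)_\theta|+\|(\sigma_n(\psi)h)_A-J_n(\cdot;\psi)h_A\|_v\le C\Big(|h_\theta|+\int|h_A|\,dA\Big).\tag{7.11}$$

At $\psi_*$ the same bound holds for expectations. So $\bar\sigma_n$ extends to a bounded self-adjoint operator on $\mathcal H=\mathbb R^{d+q}\times L_2(A_*)$.

By (F), $\bar L_n(\psi_*^{sh})\le\bar L_n(\psi_*)-s^2|h_\theta|^2/K$ for small $|s|$. Hence $\mathrm ES_n(\psi_*)=0$ and $I_n(h,h)\ge c|h_\theta|^2$. By (7.10), $I_n((0,h_A),(0,h_A))\ge c\int h_A^2dA_*$. The triangle inequality for the seminorm $I_n(h,h)^{1/2}$ now gives

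$$\|h_A\|_{L_2(A_*)}\le CI_n(h,h)^{1/2}+C|h_\theta|\le CI_n(h,h)^{1/2}.$$

Thus $cI\le\bar\sigma_n\le CI$ on $\mathcal H$, which gives the assertion about $\tilde I_n$.

For $k\in\mathcal B$, solve $\bar\sigma_nh=k$ in $\mathcal H$. By (7.11), $h_A$ has the version

$$h_A=(k_A-g)/\bar J_n,\qquad \|g\|_v\le C\|k\|_{\mathcal H}.\tag{7.12}$$

This is the unique version that solves the equation at every $t$. Since $1/\bar J_n\in\mathcal G$, part (i) follows.

*Step 2: convergence of the information.* Put $\|h\|_1=|h_\theta|+\int|h_A|dt$. For $\|h\|_v\le1$, Lemmas 2(a) and 3 show that the Euclidean coordinates of $\sigma_n(\psi)h$, and its value at each $t$, have a common modulus $\omega$ in $\|\psi-\tilde\psi\|+d_H(X,\tilde X)$. Lemma 4 therefore gives $\mathrm E\|\sigma_n(\psi_*)h-\bar\sigma_nh\|_1\to0$ for each $h$.

By (7.11), both operators are bounded for $\|\cdot\|_1$. The unit ball of $\mathcal B$ is totally bounded in that norm. Consequently, for any $\varepsilon_n\to0$,

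$$\sup_{\|\psi-\psi_*\|\le\varepsilon_n}\ \sup_{\|h\|_v\le1}\|\sigma_n(\psi)h-\bar\sigma_nh\|_1=o_P(1),\tag{7.13}$$

while the $\|\cdot\|_v$-norms of these differences remain bounded.

*Step 3: linearization.* All statements in this step are uniform over $|\theta-\theta_*|\le\varepsilon_n$. Put $\psi=(\theta,\hat A_\theta)$ and $\Delta=\psi-\psi_*$, so that $\|\Delta\|=o_P(1)$ by Theorem 1. The score for $A$ vanishes at $\psi$, so $S_n(\psi)h=h_\theta'\nabla pL_n(\theta)$. Integrating along the segment from $\psi_*$ to $\psi$ gives

$$h_\theta'\nabla pL_n(\theta)=S_n(\psi_*)h-\Delta(\bar\sigma_nh)-\Delta(e_nh),\qquad e_n=\int_0^1\sigma_n(\psi_*+s\Delta)\,ds-\bar\sigma_n .$$

By (3.1),

$$d\Delta_A=\frac{dU_n}{\sqrt n\,J_n(\cdot;\psi)}+\Big\{\frac{J_n(\cdot;\psi_*)}{J_n(\cdot;\psi)}-1\Big\}dA_* .$$

The expression in braces is bounded by $C\|\Delta\|$, by (7.7). Lemma 6 and (7.13) now give $\Delta(e_nh)=o_P(n^{-1/2}+\|\Delta\|)$, uniformly over $\|h\|_v\le1$. Taking $h=\bar\sigma_n^{-1}k$, we obtain

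$$\Delta(k)=S_n(\psi_*)\bar\sigma_n^{-1}k-(\bar\sigma_n^{-1}k)_\theta'\nabla pL_n(\theta)+o_P(n^{-1/2}+\|\Delta\|).\tag{7.14}$$

The first term on the right is uniformly $O_P(n^{-1/2})$, by Lemmas 5 and 6.

*Step 4: conclusions.* With probability tending to one, $\hat\theta_n$ is interior and $\nabla pL_n(\hat\theta_n)=0$. Taking the supremum over $k$ in (7.14) then gives $\|\hat\psi_n-\psi_*\|=O_P(n^{-1/2})$, and (ii) follows.

Lemma 5 applies to $nS_n(\psi_*)h_n$ for every bounded sequence $h_n$ in $\mathcal B$. This identifies all finite-dimensional limits in (iii). By (7.12), $\bar\sigma_n^{-1}(0,\mathbf 1_{(s,t]})$ is bounded in $\|\cdot\|_v$ and is $O(|t-s|^{1/2})$ in $\|\cdot\|_1$. Lemma 6 therefore gives asymptotic equicontinuity, and (iii) follows.

For (iv), take $k_A=0$ in (7.14) and subtract the same equation at $\hat\theta_n$. This gives

$$\nabla pL_n(\theta)=\tilde I_n(\hat\theta_n-\theta)+o_P(n^{-1/2}+\|\Delta\|).$$

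Substituting back into (7.14) shows that $\|\Delta\|=O_P(n^{-1/2}+|\theta-\theta_*|)$. Integrating the gradient from $\hat\theta_n$ to $\theta$ proves (iv). □

PROOF OF PROPOSITION 2. Condition (A1) is immediate. For (A2), take $\zeta=b$. Given $b_i=z$, the density of $X_i$ is $\exp(\delta_iz-H_ie^z)$ times a factor free of $z$. Its square root has derivatives equal to itself times polynomials in $\delta_i$ and $H_ie^z$. The latter variable is stochastically dominated by a unit exponential, so (A2) holds. The same reasoning applies to the law $P_\psi$ of the data under any $\psi$ with continuous $A$.

The difference $\bar L_n(\psi_0)-\bar L_n(\psi)$ is $n^{-1}$ times the Kullback–Leibler divergence of $P_{\psi_0}$ from $P_\psi$. Hence $A_{\theta_0}=A_0$. Take $\psi=(\theta,A_\theta)$ and denote this difference by $e^2$. We must show that $|\theta-\theta_0|\le Ce$.

Lemma 4(a) under $P_\psi$ and the variational formula for the divergence give

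$$|\mathrm E_{\psi}f-\mathrm E_{\psi_0}f|\le Ce\tag{7.15}$$

whenever $f$ is $C$-Lipschitz for $d_H$. As in Jiang (2013), we use only low-dimensional marginals.

Choose $t_1,t_2\le\tau_0$ with $A_0(t_1)=\alpha$ and $A_0(t_2)=2\alpha$, where $\alpha$ is small. Put $s=|\gamma-\gamma_0|$ and $d_{ij}=|\Sigma_{\gamma,ij}-\Sigma_{\gamma_0,ij}|$, so that $\sum_jd_{ij}\le Cs$. Define

$$\epsilon_i=\sum_{l=1}^2|(P_\psi-P_{\psi_0})(T_i>t_l)|,\qquad\epsilon_{ij}=|(P_\psi-P_{\psi_0})(T_i>t_1,T_j>t_1)| .$$

The bounded variables $\mathbf 1\{V_i>t\}/\mathrm P(C_i>t)$ and their pairwise products are unbiased for these probabilities. Applying (7.15) to signed, weighted averages of them gives

$$n^{-1}\sum_i\epsilon_i\le Ce,\qquad n^{-1}\sum_{i\ne j}d_{ij}\epsilon_{ij}\le Cse.\tag{7.16}$$

In the expansions below, the implied constants do not depend on $\alpha$.

Let $W_i=\exp(b_i-\Sigma_{ii}/2)$ and $\Lambda_i(t)=\exp\{\beta'Z_i(0)+\Sigma_{ii}/2\}A(t)$. For $t\le\tau_0$ we have $P_\psi(T_i\le t)=\Pi(\Lambda_i(t),\Sigma_{ii})$, where $\Pi(x,\Sigma_{ii})=\mathrm E(1-e^{-xW_i})$. On bounded sets, $\partial\Pi/\partial x$ is bounded away from zero and equals $1+O(x)$. Moreover,

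$$\partial\Pi/\partial\Sigma_{ii}=-\tfrac12x^2\mathrm E(W_i^2e^{-xW_i})=-\tfrac12x^2e^{\Sigma_{ii}}+O(x^3).$$

Follow the level curve of $\Pi$ from $(\varrho_il\alpha,\Sigma_{\gamma_0,ii})$ to the variance $\Sigma_{\gamma,ii}$, and then correct $x$ for the discrepancy in $\Pi$. This gives

$$\Lambda_i(t_l)/\varrho_i=l\alpha+\tfrac12l^2\alpha^2\nu_i+O(\alpha^3s+\epsilon_i),\qquad l=1,2.\tag{7.17}$$

Substituting (7.17) into the identity $\Lambda_i(t_2)\Lambda_j(t_1)=\Lambda_i(t_1)\Lambda_j(t_2)$ yields

$$|\nu_i-\nu_j|\le C\alpha s+C\alpha^{-3}(\epsilon_i+\epsilon_j).\tag{7.18}$$

For $i\neq j$, the probability that both subjects fail by $t_1$ is $\mathrm E(1-e^{-x_iW_i})(1-e^{-x_jW_j})$, evaluated at $x=\Lambda(t_1)$. Its derivative in $x_i$ is $O(x_j)$. When $x_i,x_j=O(\alpha)$, its derivative in $\Sigma_{ij}$ is $x_ix_je^{\Sigma_{ij}}+O(\alpha^3)$, and its derivatives in the two variances are $O(\alpha^3)$. By (7.17), this probability changes between $\psi_0$ and $\psi$ by

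$$\varrho_i\varrho_j\alpha^2(e^{\Sigma_{\gamma,ij}}-e^{\Sigma_{\gamma_0,ij}})+O(\alpha^3s+\epsilon_i+\epsilon_j).$$

Therefore

$$d_{ij}\le C\alpha s+C\alpha^{-2}(\epsilon_{ij}+\epsilon_i+\epsilon_j).\tag{7.19}$$

Multiply (7.18) by $|\nu_i-\nu_j|\le Cs$, multiply (7.19) by $d_{ij}$, and sum. By (H2) and (7.16), $s^2/K\le C\alpha s^2+C\alpha^{-3}se$. Fixing $\alpha$ small enough gives $s\le Ce$.

Now (7.17) implies $n^{-1}\sum_i|A(t_1)-\alpha e^{-(\beta-\beta_0)'Z_i(0)}|\le Ce$. Taking differences between subjects gives $n^{-2}\sum_{i,j}|(\beta-\beta_0)'\{Z_i(0)-Z_j(0)\}|\le Ce$. The covariates are bounded and their empirical covariance is bounded below, so $|\beta-\beta_0|\le Ce$. □

PROOF OF THEOREM 3. Differentiating the total mass of $P_{\psi_0^{sh}}$ twice gives $n\operatorname{var}\{S_n(\psi_0)h\}=I_n(h,h)$. Polarization gives the formula for $\mathcal C_n$. Part (i) then follows from Theorem 2 and Remark 3.

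For (ii), the restricted maximizer is consistent by Theorem 1 and (F). Its profile likelihood is at least $pL_n(\theta_0)$, so it is $\sqrt n$-consistent by Theorem 2(iv). The statistic thus differs by $o_P(1)$ from the minimum of $n(\theta-\hat\theta_n)'\tilde I_n(\theta-\hat\theta_n)$ over the affine subspace. By (i), this minimum converges to $\chi_l^2$.

The expansion in (iii) follows from Taylor's formula and (7.13), and its linear term is asymptotically normal by Lemma 5. The covariance of this term with $\sqrt nS_n(\psi_0)\bar\sigma_n^{-1}k$ is $[k,h_n]$. Also $\sqrt n(\psi_0^{h_n/\sqrt n}-\psi_0)(k)=[k,h_n]+o(1)$. Le Cam's third lemma, applied along subsequences, gives regularity.

Finally, take $h_n=\bar\sigma_n^{-1}k$. In the resulting one-dimensional locally asymptotically normal family, both the information and the derivative of $\psi(k)$ tend to $v$. Hájek's convolution theorem [van der Vaart and Wellner (1996), Theorem 3.11.2] gives the bound $v^2/v=v$. The case $v=0$ is trivial. □

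PROOF OF PROPOSITION 3. Let $\beta_*$ maximize $p\bar L_n$. Join $(\beta_*,A_{\beta_*})$ to $(\beta,A_\beta)$ by a path $\psi^{sh}$, $0\le s\le1$. Along it the density of $A$ stays in $[1/M,M]$. The derivative of $\bar L_n$ at $s=0$ is nonpositive. By (7.10) and (A3), its second derivative is at most $-c|\beta-\beta_*|^2$. This proves the inequality in (F), and hence uniqueness. □

PROOF OF THEOREM 4. The calculation in (7.10), with arbitrary constants in place of the $\kappa_i^h$, shows that $\Phi$ is concave in the logarithms of the nonzero $H_i$. We use the Jensen argument of Li and Duan (1989).

Write $\beta_*=u+v$ with $u\in\mathcal U$ and $v\in\mathcal V$. Consider the path $(u+(1-s)v,\ \gamma_*,\ e^{sv'z_0}A_*)$. The terms of $\bar L_n$ other than $n^{-1}\mathrm E\Phi$ are constant along it. Each finite $\log H_i$ equals an $\mathcal O$-measurable variable plus $(1-s)v'(Z_i-z_0)$. Thus $\bar L_n$ is concave in $s$. By Jensen's inequality given $\mathcal O$, its value at $s=1$ is at least its value at $s=0$. The same is then true for small $s>0$, and (F) forces $v=0$.

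For $v\in\mathcal V$, put $h^v=(v,0,-v'z_0)$. If $h_\beta\in\mathcal U$, then $\mathcal I_n(\psi_*)(h^v,h)$ is linear in the variables $v'(Z_i-z_0)$, with $\mathcal O$-measurable coefficients. Hence $I_n(h^v,h)=0$. The space $\mathcal H$ is therefore the $I_n$-orthogonal sum of $\{h^v:v\in\mathcal V\}$ and $\{h:h_\beta\in\mathcal U\}$.

The element $k=(w,0,0)$ annihilates the second summand. So $\bar\sigma_n^{-1}k=h^v$, where $v$ is the $\beta$ component of $\tilde I_n^{-1}(w,0)$. Theorem 2 gives

$$\sqrt n\,w'\hat\beta_n=n^{-1/2}\sum_iv'(Z_i-z_0)(\delta_i-H_im_i)+o_P(1),$$

where the residuals are evaluated at $\psi_*$ and are $\mathcal O$-measurable. By (J), the variance of the leading term is

$$s_n^2=\mathrm E\,n^{-1}\sum_i\{v'(Z_i-z_0)\}^2(\delta_i-H_im_i)^2.$$

By Lemma 2(a), the average inside this expectation has a modulus $\omega$ in $(X,\psi)$. Also $\hat v-v$ and $v'(\bar Z-z_0)$ tend to zero in probability. Lemma 4 and Theorem 1 give $\hat s_n^2-s_n^2=o_P(1)$, and Lemma 5 completes the proof. □
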